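\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Decay of vacuum mutual information]{The decay rate of vacuum mutual information in massive quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a local quantum field theory with mass gap $m$ which satisfies the Buchholz--Wichmann nuclearity condition, the relative entropy of entanglement of the vacuum across a distance $R$ is $O(e^{-mR})$. The best general bound so far, due to Hollands and Sanders, was $\exp(-(mR)^k)$ for $k<1$. If the nuclear maps have order zero, we show that the mutual information is $e^{-(2m+o(1))R}$, by matching upper and lower bounds. Finally we show that the distance of the vacuum from the separable states then decays at a strictly larger exponential rate than its distance from the product state.
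\end{abstract}

\maketitle

\section{Introduction}

The decay of vacuum correlations between distant regions is a classical subject of local quantum physics \cite{AHR,Fredenhagen}. More recent work measures these correlations by entropies, which take all observables of the two regions into account at once \cite{CH,HS,LongoXu,PW}. Background on the two topics can be found in \cite{Haag} and \cite{OP}.

Throughout, $O\mapsto\A(O)$ is an isotone and local net of von Neumann algebras on a Hilbert space $\Ho$, indexed by the double cones in $\R^{1+d}$, $d\geq1$. It is covariant under a continuous unitary representation $U$ of the translations with spectrum in the closed forward cone. The vacuum $\Omega$ is an invariant unit vector which is cyclic for every $\A(O)$, and $\omega=\ip{\Omega}{\cdot\,\Omega}$. The Hamiltonian $H\neq0$ has kernel $\C\Omega$, and
\[
 m=\inf\bigl(\operatorname{spec}H\setminus\{0\}\bigr)>0 .
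\]
Let $O_r=\{\abs{x_0}+\abs{\mathbf x}<r\}$ and define
\[
 \Theta_{\beta,r}:\A(O_r)\to\Ho,\qquad \Theta_{\beta,r}a=e^{-\beta H}a\Omega .
\]
We write $\norm{\Theta}_{\rm nuc}$ for the nuclear norm of a map $\Theta$ and $s_N(\Theta)$ for its distance from the maps of rank at most $N$. We consider two phase space conditions.
\begin{enumerate}
 \item[(i)] For every $r$ there are $c,\nu>0$ such that $\norm{\Theta_{\beta,r}}_{\rm nuc}\leq\exp(c\beta^{-\nu})$ for $0<\beta\leq1$.
 \item[(ii)] For every $r$ there is a $\beta>0$ such that $s_N(\Theta_{\beta,r})=O(N^{-k})$ for all $k$.
\end{enumerate}
Condition (i) is the nuclearity condition of Buchholz and Wichmann \cite{BW,BDF}. Condition (ii) says that $\Theta_{\beta,r}$ has order zero, that is, it is $p$-nuclear for all $p>0$ \cite{BDL90}. Both hold for the free massive scalar field in four dimensions \cite{BW,BP}.

By \cite{BDF}, condition (i) implies the \emph{split property}: for $r<r'$ there is a type I factor between $\A(O_r)$ and $\A(O_{r'})$. Fix $r>0$ and put
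\[
 \A=\A(O_r),\qquad \B_R=\A(O_{r+R})' .
\]
The algebra $\B_R$ contains all observables localized at distance at least $R$ from $O_r$. By the split property, $a\otimes b\mapsto\omega(ab)$ defines a normal state $\omega_R$ on $\A\mathbin{\bar\otimes}\B_R$. A state on this algebra is \emph{separable} if it is a norm convergent sum of products of positive normal functionals. With Araki's relative entropy $S$, the \emph{mutual information} and the \emph{relative entropy of entanglement} are
\[
 I(R)=S(\omega_R\|\omega\otimes\omega),\qquad
 \E(R)=\inf_{\sigma\text{ separable}}S(\omega_R\|\sigma)\leq I(R).
\]

Fredenhagen's cluster theorem \cite{Fredenhagen} bounds each truncated correlation $\omega(ab)-\omega(a)\omega(b)$ by $e^{-mR}\norm a\norm b$. Since the algebras are infinite dimensional, this gives no bound on $I$ or $\E$. Hollands and Sanders \cite[Theorem 6]{HS} deduced from (i) that the relative entropy of entanglement is at most $C_k\exp(-(mR)^k)$ for every $k<1$. Their constant diverges as $k\to1$, and they obtained exponential decay only in special models. The rates they found are $m/2$ for the free scalar field, and any rate below $m$ for two half-lines in a class of integrable models.

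For the mutual information, finiteness under modular $p$-nuclearity is studied in \cite{PW}. Long distance expansions for free fields give a result proportional to the square of the two-point function \cite[Section 3.3.2]{CH}, which suggests the rate $2m$. To our knowledge it has remained open whether either $\E$ or $I$ decays exponentially in a general massive theory.

We answer both questions and determine the rate of $I$.

\begin{theorem}\label{thm:I}
Assume \textup{(i)} and \textup{(ii)}. For every $\mu<2m$ there is a constant $C$ such that
\[
 \E(R)\leq I(R)\leq Ce^{-\mu R}\quad\text{for all }R\geq4 .
\]
\end{theorem}

\begin{remark}
The rate is optimal for $I$ in \emph{every} such theory. Together with Theorem \ref{thm:opt} below we obtain
\[
 \lim_{R\to\infty}\frac1R\log I(R)=-2m .
\]
We do not claim that $2m$ is the exact rate of $\E$.
\end{remark}

\begin{remark}
Both $I$ and $\E$ decrease under restriction to subalgebras. Hence the upper bounds apply to any two regions at distance $R$, one of which is $O_r$.
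\end{remark}

For $\E$ we obtain exponential decay without condition (ii). This reaches the endpoint $k=1$ of \cite[Theorem 6]{HS} under the nuclearity assumption made there.

\begin{theorem}\label{thm:E}
Assume \textup{(i)}. There is a constant $C$ such that for all large $R$
\[
 \E(R)+\norm{\omega_R-\omega\otimes\omega}\leq CR^{-1/2}e^{-mR}.
\]
\end{theorem}

The proof of Theorem \ref{thm:E} follows the scheme of \cite{BDF,HS}, in which locality is used to insert a decaying function of $H$ into the correlation. We build this function from two kernels. The first uses almost the whole distance $R$ to exploit the gap. The second is fixed and absorbs the growth of the nuclear norms.

The factor $2$ in Theorem \ref{thm:I} needs a different argument. Relative entropy is quadratic in a perturbation only if the perturbation is small \emph{relative to the reference state}, and a nuclear norm does not detect this. We therefore prove a cluster estimate in a noncommutative $L^2$ norm. We then expand the correlation into products whose factors are exponentially small in $L^2$ and rapidly summable in $L^1$. Interpolation bounds a R\'enyi divergence of order close to $2$.

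Sections \ref{sec:E} and \ref{sec:I} contain the proofs of Theorems \ref{thm:E} and \ref{thm:I}. The lower bound is proved in Section \ref{sec:opt}. In Section \ref{sec:sep} we apply our estimates to show that the leading part of $\omega_R-\omega\otimes\omega$ can be reproduced by a separable state.

\subsection{Notation}
Scalar products are linear in the second argument. We put $\alpha_t(a)=e^{itH}ae^{-itH}$, and $Q$ is the projection onto $\Omega^\perp$. A pair $(\M,\N)$ of von Neumann algebras is \emph{$R$-separated} if $\alpha_t(\M)$ commutes with $\N$ for $\abs t\leq R$. An example is $(\A,\B_R)$. On such a pair we consider
\[
 u(a,b)=\omega(ab)-\omega(a)\omega(b)=\ip{a^*\Omega}{Qb\Omega}.
\]
For a bilinear form $v$, let $\norm v_b$ be the supremum of $\abs v$ on the product of the unit balls, and let $s_N(v)$ be the distance in this norm from the forms of rank at most $N$. Thus $\norm u_b\leq1$. Let $\norm v_\pi$ be the infimum of $\sum\norm{\varphi_j}\norm{\psi_j}$ over all expansions $v=\sum\varphi_j\otimes\psi_j$ into bounded functionals. Positive constants $c,C,C_k$ may change from line to line. They may depend on the net and on $r$, but never on $R$.

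\section{Proof of Theorem \ref{thm:E}}\label{sec:E}

We start with a version of an identity from \cite{BDF}.

\begin{lemma}\label{lem:id}
Let $(\M,\N)$ be $R$-separated. Let $K\in L^1(\R)$ be real and even, with $\int K=1$ and with Fourier transform supported in a compact subset of $(-R,R)$. Put $f(\lambda)=\int_\lambda^\infty K$ and $Xa=f(H)Qa\Omega$. Then
\begin{equation}\label{eq:id}
 u(a,b)=\ip{Xa^*}{b\Omega}+\ip{b^*\Omega}{Xa}\qquad(a\in\M,\ b\in\N).
\end{equation}
\end{lemma}

\begin{proof}
For $\abs t\leq R$ we have $\ip{a^*\Omega}{e^{itH}b\Omega}=\ip{b^*\Omega}{e^{-itH}a\Omega}$. Hence
\[
 \ip{a^*\Omega}{h(-H)b\Omega}=\ip{b^*\Omega}{h(H)a\Omega}
\]
for every continuous $h\in L^1(\R)$ with Fourier transform supported in $[-R,R]$. The function $f$ is bounded. Since $f'=-K$, its Fourier transform has compact support in $(-R,R)$. Take a Schwartz function $g$ with $g(0)=1$ and compactly supported Fourier transform. Then $h(\lambda)=f(\lambda)g(\eta\lambda)$ is admissible for small $\eta>0$, and $\eta\to0$ gives the identity for $h=f$. As $f(\lambda)+f(-\lambda)=1$, it follows that
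\[
 \omega(ab)=\ip{a^*\Omega}{f(H)b\Omega}+\ip{b^*\Omega}{f(H)a\Omega}.
\]
The vacuum components contribute $\omega(a)\omega(b)$, because $f(0)=1/2$.
\end{proof}

\subsection{Choice of the kernel}
The main factor of the following kernel is Logan's function \cite{Logan}.

\begin{lemma}\label{lem:kernel}
Let $0<\gamma<1$. For large $R$ the kernel in Lemma \ref{lem:id} can be chosen such that
\[
 \abs{f(\lambda)}\leq CR^{-1/2}e^{-mR}e^{-\lambda^\gamma}\quad\text{for all }\lambda\geq m .
\]
\end{lemma}

\begin{proof}
Take an even, nonnegative, nonzero function supported in $[-1/2,1/2]$ which is of Gevrey class of some order in $(1,1/\gamma)$, see \cite[Section 1.3]{Hormander}. Let $\chi$ be the square of its Fourier transform. Then $\chi\geq0$ is even, $\chi(0)>0$ and $\abs{\chi(\lambda)}+\abs{\chi'(\lambda)}\leq Ce^{-2\abs\lambda^\gamma}$. With $L=R-2$ define
\[
 K_0(\lambda)=\chi(\lambda)\,\frac{\sin\bigl(L\sqrt{\lambda^2-m^2}\bigr)}{\sqrt{\lambda^2-m^2}} .
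\]
The fraction is entire of exponential type $L$ and bounded on $\R$. So the Fourier transform of $K_0$ is supported in $[1-R,R-1]$.

For $\lambda\geq m$ we substitute and integrate by parts once:
\[
 \abs{\int_\lambda^\infty K_0}
 =\abs{\int_{\sqrt{\lambda^2-m^2}}^\infty\sin(Ls)\,\frac{\chi(\sqrt{s^2+m^2})}{\sqrt{s^2+m^2}}\,ds}
 \leq\frac CLe^{-\lambda^\gamma}.
\]
On $[-m,m]$ we have $K_0\geq0$. Since $\sqrt{m^2-\lambda^2}\geq m-\lambda^2/m$ there, $K_0(\lambda)\geq ce^{mL}$ holds for $\abs\lambda\leq L^{-1/2}$ and large $L$. Thus $\int K_0\geq cL^{-1/2}e^{mL}$, and $K=K_0/\int K_0$ has the required property.
\end{proof}

\subsection{Estimation of the nuclear norm}
Let $\nu$ be as in (i), choose $\gamma\in(\nu/(\nu+1),1)$, and apply both lemmas to $(\A,\B_R)$. With $\beta_j=j^{-1/(\nu+1)}$ we have
\[
 X=\sum_{j\geq1}f(H)Q1_{[j-1,j)}(H)e^{\beta_jH}\,\Theta_{\beta_j,r},
\]
and therefore
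\[
 \norm X_{\rm nuc}\leq CR^{-1/2}e^{-mR}\sum_{j\geq1}e^{-(j-1)^\gamma+Cj^{\nu/(\nu+1)}}\leq CR^{-1/2}e^{-mR}.
\]
In a nuclear expansion of $X$ we may replace every functional by its normal part. Indeed, $\ip\xi{X\,\cdot\,}$ is normal for each $\xi\in\Ho$, and taking the normal part is a linear contraction. So \eqref{eq:id} expands $u$ into products of normal functionals. The form $u$ is hermitian. Splitting each factor into its hermitian and antihermitian part, we obtain
\[
 \omega_R-\omega\otimes\omega=\sum_j\varphi_j\otimes\psi_j,\qquad
 \kappa:=\sum_j\norm{\varphi_j}\norm{\psi_j}\leq CR^{-1/2}e^{-mR},
\]
with hermitian normal $\varphi_j,\psi_j$. This proves the norm estimate.

We conclude as in \cite{HS}. The Jordan decomposition gives $\varphi_j\otimes\psi_j\leq\abs{\varphi_j}\otimes\abs{\psi_j}$. Hence the separable state
\[
 \sigma=(1+\kappa)^{-1}\Bigl(\omega\otimes\omega+\sum_j\abs{\varphi_j}\otimes\abs{\psi_j}\Bigr)
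\]
satisfies $\omega_R\leq(1+\kappa)\sigma$. This implies $S(\omega_R\|\sigma)\leq\log(1+\kappa)$, and Theorem \ref{thm:E} follows. \qed

\section{Proof of Theorem \ref{thm:I}}\label{sec:I}

We need two independent estimates on $u$. The first uses (ii) and the second uses the gap.

\subsection{Estimation of determinants}
Let $D_0=1$. For $n\geq1$ let $D_n$ be the supremum of $\abs{\det(u(a_i,b_j))_{i,j=1}^n}$ over all $a_i\in\M$ and $b_j\in\N$ of norm at most one. The first assertion below is close to the comparison of energy and modular nuclearity in \cite{BDL90}.

\begin{lemma}\label{lem:det}
Assume \textup{(ii)}. For every $k$ there is a $C_k$ such that every $2$-separated pair with $\M\subset\A(O_{r+1})$ satisfies
\[
 s_n(u)\leq C_kn^{-k}\quad\text{and}\quad D_n^{1/n}\leq C_kn^{-k}\qquad(n\geq1).
\]
\end{lemma}

\begin{proof}
For an integer $l\geq1$ consider
\[
 K_l(\lambda)=\Bigl(\frac{\sin(\lambda/2l)}{\lambda/2l}\Bigr)^{2l}.
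\]
Its Fourier transform is supported in $[-1,1]$. We have $\int K_l\geq1$, since $K_l\geq1/2$ on $[-1,1]$. Also $\int_{6l}^\infty K_l\leq6\cdot9^{-l}$, since $K_l(\lambda)\leq(2l/\lambda)^{2l}$. Use $K_l/\int K_l$ in Lemma \ref{lem:id}. Then $0\leq f\leq1$, and $X$ differs by at most $6\cdot9^{-l}$ in norm from the restriction to $\M$ of
\[
 f(H)Q1_{[0,6l]}(H)e^{\beta H}\,\Theta_{\beta,r+1}.
\]
By \eqref{eq:id},
\[
 s_{2N}(u)\leq2e^{6\beta l}s_N(\Theta_{\beta,r+1})+12\cdot9^{-l}.
\]
Take $\beta$ from (ii) and $l=\lceil k\log N\rceil$ for $N\geq2$. The right-hand side is then $O(N^{-k})$, which proves the first assertion.

All singular values of the matrix $(u(a_i,b_j))$ are at most $n$. Those with index greater than $N=\lfloor n/2\rfloor$ are at most $n\,s_N(u)$. Since $s_N(u)\leq1$, we get $D_n^{1/n}\leq n\,s_N(u)^{1/2}$. The second assertion now follows from the first.
\end{proof}

\subsection{Estimation of the correlation in $L^2$}
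Let $Z_R=\C\setminus\{t\in\R;\abs t\geq R\}$. For an $R$-separated pair and $a\in\M$, $b\in\N$ define
\[
 F_{a,b}(z)=\begin{cases}\ip{a^*\Omega}{e^{izH}Qb\Omega}&\text{if }\Im z\geq0,\\ \ip{b^*\Omega}{e^{-izH}Qa\Omega}&\text{if }\Im z\leq0.\end{cases}
\]
At $t\in[-R,R]$ both expressions equal $u(a,\alpha_t(b))$, so $F_{a,b}$ is holomorphic on $Z_R$. The gap gives
\begin{equation}\label{eq:F}
 \abs{F_{a,b}(z)}\leq e^{-m\abs{\Im z}}\cdot\begin{cases}\norm{a^*\Omega}\norm{b\Omega}&\text{if }\Im z\geq0,\\ \norm{a\Omega}\norm{b^*\Omega}&\text{if }\Im z\leq0.\end{cases}
\end{equation}
The next lemma is the function theory behind \cite{Fredenhagen}. Square roots and logarithms are principal branches.

\begin{lemma}\label{lem:PL}
Let $F$ be holomorphic on $Z_R$ with $e^{m\abs{\Im z}}F(z)$ bounded. Assume $\limsup_{z\to t}\abs{F(z)}\leq M$ for all real $t$ with $\abs t>R$. Then $G(z)=e^{m\sqrt{R^2-z^2}}F(z)$ satisfies $\abs G\leq M$ on $Z_R$.
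\end{lemma}

\begin{proof}
We have $(\Re\sqrt{R^2-z^2})^2\leq R^2+(\Im z)^2$, so $G$ is bounded. The real part of the root tends to zero on the cuts. The maximum principle for bounded functions, with the exceptional boundary points $\pm R$ and $\infty$, gives the claim.
\end{proof}

Now let $\M$ and $\N$ be type I factors on which $\omega$ is faithful. We identify them with $B(\Ho_1)$ and $B(\Ho_2)$, so that $\omega$ is given by injective density matrices $\rho_1$ and $\rho_2$. We write
\[
 \hat a=\rho_1^{1/4}a\rho_1^{1/4},\qquad \hat b=\rho_2^{1/4}b\rho_2^{1/4},
\]
and denote the Schatten classes by $S_q$. The best constant in the next lemma is a quantum maximal correlation, compare \cite{Beigi}.

\begin{lemma}\label{lem:L2}
If such a pair is $R$-separated, then
\[
 \abs{u(a,b)}\leq e^{-mR}\,\|\hat a\|_{S_2}\|\hat b\|_{S_2}\qquad(a\in\M,\ b\in\N).
\]
\end{lemma}

\begin{proof}
Since $u$ is separately normal, we may assume that $a$ and $b$ are finite matrices in eigenbases of $\rho_1$ and $\rho_2$. Put $a_w=\rho_1^{-w}a\rho_1^w$ and $b_w=\rho_2^wb\rho_2^{-w}$. Note that $\norm{a\Omega}=\|a\rho_1^{1/2}\|_{S_2}$ and $\norm{a^*\Omega}=\|\rho_1^{1/2}a\|_{S_2}$, and likewise for $b$. With $M=\|\hat a\|_{S_2}\|\hat b\|_{S_2}$ this gives
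\[
 \norm{a_w^*\Omega}\norm{b_w\Omega}=M\ \text{ if }\Re w=\tfrac14,\qquad
 \norm{a_w\Omega}\norm{b_w^*\Omega}=M\ \text{ if }\Re w=-\tfrac14 .
\]
The function
\[
 w(z)=\frac1{4\pi i}\log\frac{R+z}{R-z}
\]
is holomorphic on $Z_R$, with $w(0)=0$ and $\abs{\Re w}<1/4$. Its real part tends to $1/4$ on the upper sides of the cuts and to $-1/4$ on the lower sides. By \eqref{eq:F}, Lemma \ref{lem:PL} applies to $F(z)=F_{a_{w(z)},b_{w(z)}}(z)$. Evaluating at $z=0$ proves the claim.
\end{proof}

\subsection{Estimation of the entropy}
Let $\sigma$ be an injective density matrix and $1\leq q\leq2$. We identify normal functionals with their densities. Kosaki's space $L^q(\sigma)$ consists of the functionals
\[
 \varphi=\sigma^{(q-1)/(2q)}\,Y\,\sigma^{(q-1)/(2q)},\quad Y\in S_q,\qquad\text{with norm }\norm\varphi_q=\norm Y_{S_q}.
\]
Thus $\norm\cdot_1$ is the usual norm and $\norm\sigma_q=1$. For product reference states we have $\norm{\varphi\otimes\psi}_q=\norm\varphi_q\norm\psi_q$. We use three known facts.
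\begin{enumerate}
 \item[(a)] The norms increase with $q$, and $\norm\varphi_q\leq\norm\varphi_1^\theta\norm\varphi_2^{1-\theta}$ for $q=2/(1+\theta)$ and $0<\theta<1$ \cite{Kosaki}.
 \item[(b)] $\norm{\varphi+\psi}_q^q+\norm{\varphi-\psi}_q^q\leq2\norm\varphi_q^q+2\norm\psi_q^q$ \cite{McCarthy}.
 \item[(c)] A state $\rho\in L^q(\sigma)$, $q>1$, satisfies $S(\rho\|\sigma)\leq\frac q{q-1}\log\norm\rho_q$. The right-hand side is the sandwiched R\'enyi divergence \cite{BST,Jencova}.
\end{enumerate}
For a state $\rho=\sigma+\delta$ we have $\norm{\sigma-\delta}_q\geq\tr(\sigma-\delta)=1$. So (b) gives $\norm\rho_q^q\leq1+2\norm\delta_q^q$, and (c) gives
\begin{equation}\label{eq:S}
 S(\sigma+\delta\,\|\,\sigma)\leq\frac2{q-1}\norm\delta_q^q .
\end{equation}

Let $R\geq4$. By the split property there are type I factors $\M,\N$ with
\[
 \A\subset\M\subset\A(O_{r+1}),\qquad \B_R\subset\N\subset\A(O_{r+R-1})'.
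\]
This pair is $(R-2)$-separated. The state $\omega$ is faithful on both factors, because each commutant contains a local algebra. Let $\rho$ be the normal state $a\otimes b\mapsto\omega(ab)$ on $\M\mathbin{\bar\otimes}\N$, and let $\varepsilon=e^{-m(R-2)}$.

\begin{lemma}\label{lem:exp}
There are $\varphi_j\in L^2(\rho_1)$ and $\psi_j\in L^2(\rho_2)$ such that $u(a,b)=\sum_j\varphi_j(a)\psi_j(b)$ on $\M\times\N$ and, for every $k$,
\[
 \norm{\psi_j}_2\leq1,\qquad\norm{\varphi_j}_2\leq\varepsilon,\qquad\norm{\varphi_j}_1\leq C_kj^{-k}.
\]
\end{lemma}

We first deduce Theorem \ref{thm:I}. Fix $\theta\in(0,1)$, put $q=2/(1+\theta)$ and choose $k>1/\theta$. By (a), the series $\sum\varphi_j\otimes\psi_j$ converges absolutely in $L^q(\rho_1\otimes\rho_2)$. Its sum agrees with $\delta=\rho-\rho_1\otimes\rho_2$ on products, so it equals $\delta$. Hence
\[
 \norm\delta_q\leq\sum_j(C_kj^{-k})^\theta\varepsilon^{1-\theta}\leq C\varepsilon^{1-\theta}.
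\]
Monotonicity of the relative entropy and \eqref{eq:S} yield
\[
 I(R)\leq S(\rho\|\rho_1\otimes\rho_2)\leq C\varepsilon^{2(1-\theta)/(1+\theta)}.
\]
Since $\theta$ can be arbitrarily small, Theorem \ref{thm:I} follows.

\begin{proof}[Proof of Lemma \ref{lem:exp}]
We work in the real Hilbert spaces of self-adjoint Hilbert--Schmidt operators on $\Ho_1$ and $\Ho_2$. By Lemma \ref{lem:L2} there is an operator $T$ between them with $\norm T\leq\varepsilon$ and $u(a,b)=\ip{T\hat a}{\hat b}$ for self-adjoint $a,b$. Put
\[
 \mathcal K=\{T\hat a;\ a=a^*\in\M,\ \norm a\leq1\}.
\]
For such an $a$, the density of $b\mapsto\omega(ab)$ lies between $-\rho_2$ and $\rho_2$, since $1\pm a$ is positive and commutes with $\N$. So $u(a,\cdot)$ has density $\rho_2^{1/2}b\rho_2^{1/2}$ for some $b=b^*\in\N$ with $\norm b\leq2$. This says that $T\hat a=\hat b$. The Gram matrix of any $j$ elements of $\mathcal K$ therefore has the form $(u(a_i,b_l))$, and its determinant is at most $2^jD_j$.

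We choose a basis by the greedy procedure studied in \cite{Binev}. Given $x_1,\dots,x_{j-1}\in\mathcal K$, let $V_{j-1}$ be their span, with $V_0=\{0\}$, and put
\[
 d_j=\sup_{x\in\mathcal K}\operatorname{dist}(x,V_{j-1}).
\]
Stop if $d_j=0$. Otherwise choose $x_j\in\mathcal K$ at distance at least $d_j/2$ from $V_{j-1}$. The sequence $(d_j)$ is nonincreasing, so the Gram determinant of $x_1,\dots,x_j$ is at least $(d_j/2)^{2j}$. Thus $d_j^2\leq8D_j^{1/j}$, and Lemma \ref{lem:det} gives $d_j\leq C_kj^{-k}$ for every $k$.

Let $(e_j)$ be the Gram--Schmidt orthonormalization of $(x_j)$. Its closed span contains $\mathcal K$. Hence the expansion of $u$ holds with
\[
 \varphi_j(a)=\tr\bigl((T^*e_j)\hat a\bigr),\qquad\psi_j(b)=\tr(e_j\hat b).
\]
By definition $\norm{\psi_j}_2=1$ and $\norm{\varphi_j}_2=\norm{T^*e_j}_{S_2}\leq\varepsilon$. Finally $\varphi_j$ is hermitian and $e_j\perp V_{j-1}$, so $\norm{\varphi_j}_1=\sup_{x\in\mathcal K}\abs{\ip x{e_j}}\leq d_j$.
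\end{proof}

\section{Optimality of Theorem \ref{thm:I}}\label{sec:opt}

Let $W=\{x_1>\abs{x_0}\}$, and let $\mathfrak W$ be the von Neumann algebra generated by all $\A(O)$ with $O\subset W$. The vacuum is cyclic and separating for $\mathfrak W$. Let $\Delta$ and $J$ be its modular operator and conjugation, and let $\mathbf e$ be the unit vector in the $x_1$-direction. We say that \emph{$J$ acts geometrically} if $J\A(O)J$ is the algebra of the double cone obtained from $O$ by reversing $x_0$ and $x_1$. This holds in the setting of Bisognano and Wichmann \cite{BiWi}.

\begin{theorem}\label{thm:opt}
Assume \textup{(i)} and let $m'>m$. There is a $c>0$ such that for all $R>0$
\[
 \norm{\omega_R-\omega\otimes\omega}\geq ce^{-m'R}\quad\text{and}\quad I(R)\geq ce^{-2m'R}.
\]
If $J$ acts geometrically, the same holds with $\B_R$ replaced by its subalgebra $\A(O_r-(2r+R)\mathbf e)$.
\end{theorem}

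Let $e^{isP_\pm}$ be the translation by $s(1,\pm1,0,\dots,0)$. Then $P_\pm\geq0$ and $P_++P_-=2H$, and conjugation by $e^{isP_\pm}$ maps $\mathfrak W$ into itself for $\pm s\geq0$. Under these conditions Borchers' theorem \cite{Borchers} states that
\begin{equation}\label{eq:Borchers}
 \Delta^{it}P_\pm\Delta^{-it}=e^{\mp2\pi t}P_\pm,\qquad Je^{isP_\pm}J=e^{-isP_\pm}.
\end{equation}
Part (a) of the following lemma is a known consequence, compare \cite{BDL07}.

\begin{lemma}\label{lem:wedge}
Let $a\in\mathfrak W$ and $\xi=\Delta^{1/4}a\Omega$.
\textup{(a)} For $s\geq0$ we have $\Delta^{1/4}U(s\mathbf e)a\Omega=e^{-sH}\xi$.
\textup{(b)} If $1_{(0,m')}(H)\xi=0$, then $1_{(0,m')}(H)a\Omega=0$.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:Borchers}, for real $t$
\[
 \Delta^{it}U(s\mathbf e)a\Omega=\exp\Bigl(\frac{is}2\bigl(e^{-2\pi t}P_+-e^{2\pi t}P_-\bigr)\Bigr)\Delta^{it}a\Omega .
\]
The vectors $a\Omega$ and $U(s\mathbf e)a\Omega$ lie in $\mathfrak W\Omega$, and the exponential is a contraction for $-1/2\leq\Im t\leq0$. So both sides extend continuously to this strip and holomorphically to its interior. Set $t=-i/4$.

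(b) Let $E$ be the joint spectral measure of $(P_+,P_-)$, and let $\Sigma$ be a compact subset of the open set $\{0<p_++p_-<2m'\}$. Small boosts keep $\Sigma$ inside this set. By \eqref{eq:Borchers} and the hypothesis, $E(\Sigma)\Delta^{it}\xi=0$ for small real $t$. This function is continuous for $\abs{\Im t}\leq1/4$ and holomorphic in the interior, so it vanishes identically. At $t=i/4$ we get $E(\Sigma)a\Omega=0$. Since $\Sigma$ was arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The double cone $O_r+r\mathbf e$ lies in $W$, and $1_{(0,m')}(H)\neq0$. By cyclicity there is a self-adjoint $a\in\A(O_r+r\mathbf e)$ with $1_{(0,m')}(H)a\Omega\neq0$. We may assume $\omega(a)=0$ and $\norm a=1$. Put
\[
 s=R/2,\qquad a_s=U(s\mathbf e)aU(s\mathbf e)^*,\qquad b=Ja_sJ .
\]
Then $a_s$ belongs to $\A(O_r+(r+s)\mathbf e)$. By \eqref{eq:Borchers}, $b$ commutes with the algebra of $W-s\mathbf e$, and this wedge contains $O_{r+R}+(r+s)\mathbf e$. Translation by $-(r+s)\mathbf e$ thus moves $a_s$ into $\A$ and $b$ into $\B_R$. If $J$ acts geometrically, it moves $b$ into $\A(O_r-(2r+R)\mathbf e)$.

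Since $b\Omega=\Delta^{1/2}a_s\Omega$, Lemma \ref{lem:wedge}(a) gives
\[
 u(a_s,b)=\|\Delta^{1/4}a_s\Omega\|^2=\|e^{-sH}\xi\|^2\geq e^{-m'R}\norm{1_{(0,m')}(H)\xi}^2 .
\]
The last factor does not depend on $R$, and it is positive by Lemma \ref{lem:wedge}(b). This proves the first estimate. As in \cite{WVHC}, the second follows from Pinsker's inequality $S(\rho\|\sigma)\geq\frac12\norm{\rho-\sigma}^2$, which holds on any von Neumann algebra \cite{OP}.
\end{proof}

\section{Application: Distance from the separable states}\label{sec:sep}

By Theorems \ref{thm:E} and \ref{thm:opt}, the norm distance of $\omega_R$ from $\omega\otimes\omega$ is $e^{-(m+o(1))R}$. Separable states come exponentially closer. In this sense the leading vacuum correlations are classical.

\begin{theorem}\label{thm:sep}
Assume \textup{(i)} and \textup{(ii)}. For all large $R$ there is a separable state $\sigma_R$ with
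\[
 \norm{\omega_R-\sigma_R}\leq Ce^{-1.03\,mR}.
\]
\end{theorem}

\begin{remark}
We have not optimized the number $1.03$. What matters is that it exceeds $1$ and is the same for all theories.
\end{remark}

In this section the pair is $(\A,\B_R)$, and $\eta=e^{-1.035\,mR}$. We first show that a distant observable can be imitated on $\A$ by an element of $\A'$ of small norm.

\begin{lemma}\label{lem:measure}
There is a complex measure $\tau$ on $[-R,R]$ with $\norm\tau\leq e^{-0.52\,mR}$ and
\[
 \abs{u(a,b)-\int u(a,\alpha_t(b))\,d\tau(t)}\leq\eta\norm a\norm b\qquad(a\in\A,\ b\in\B_R).
\]
\end{lemma}

\begin{proof}
On the linear span of the functions $F_{a,b}$ define $p_1(F)=\sup_{[-R,R]}\abs F$ and $p_2(F)=\sup_{Z_R}e^{m\abs{\Im z}}\abs{F(z)}$. We claim that
\begin{equation}\label{eq:two}
 \abs{F(0)}\leq e^{-0.52\,mR}p_1(F)+\eta\,p_2(F).
\end{equation}
Normalize $p_2(F)=1$ and let $G$ be as in Lemma \ref{lem:PL}. Then $\abs G\leq1$ and $\abs{F(0)}\leq e^{-mR}$. This proves \eqref{eq:two} if $p_1(F)\geq e^{-0.48\,mR}$.

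Otherwise let $\vartheta=0.24$. On $\Gamma=\{t\in\R;R\cos\vartheta<\abs t<R\}$ we have $\sqrt{R^2-t^2}\leq\vartheta R$, and so $\abs G\leq e^{-0.24\,mR}$. The map $\zeta\mapsto R\cos\vartheta\,\sin\zeta$ sends the strip $\abs{\Re\zeta}<\pi/2$ conformally onto $Z_{R\cos\vartheta}$. Hence the harmonic measure of $\Gamma$ in this domain, seen from $0$, is
\[
 \frac1\pi\int_{\cosh y<1/\cos\vartheta}\frac{dy}{\cosh y}=\frac{2\vartheta}\pi .
\]
Since $0.24\cdot2\vartheta/\pi>0.035$, the two-constants theorem gives $\abs{F(0)}\leq\eta$. This proves \eqref{eq:two}.

By the Hahn--Banach theorem, evaluation at $0$ is a sum of two linear functionals which are bounded by the two terms in \eqref{eq:two}, respectively. The first is represented by a measure $\tau$ of the stated size. It remains to note that $p_2(F_{a,b})\leq\norm a\norm b$ by \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
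Fix $k=1000$. All $a\in\A$ and $b\in\B_R$ below have norm at most one.

\smallskip\noindent\textbf{Part 1:} A form of finite rank.
We use the maximal volume principle \cite{GT}. By Lemma \ref{lem:det}, $V=\sup_{n\geq0}\eta^{-n}D_n$ is finite, and $V\geq1$. Choose $n$ and $a_1,\dots,a_n,b_1,\dots,b_n$ such that the matrix $Y=(u(a_i,b_j))$ satisfies $\eta^{-n}\abs{\det Y}\geq V/2$. The same lemma gives $n\leq C\eta^{-1/k}$. If $n=0$, the sums below are empty.

Let $x(a)$ be the row $(u(a,b_j))_j$ and $y(b)$ the column $(u(a_i,b))_i$. By Cramer's rule, the entries of $x(a)Y^{-1}$ and $Y^{-1}y(b)$ have modulus at most $D_n/\abs{\det Y}\leq2$. Those of $Y^{-1}$ have modulus at most $D_{n-1}/\abs{\det Y}\leq2/\eta$. Bordering $Y$ with $a$ and $b$ gives
\[
 \abs{u(a,b)-x(a)Y^{-1}y(b)}\leq D_{n+1}/\abs{\det Y}\leq2\eta .
\]
With the measure from Lemma \ref{lem:measure} put
\[
 b_j'=\int\bigl(\alpha_t(b_j)-\omega(b_j)\bigr)d\tau(t),\qquad
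 a_i'=\int\bigl(\alpha_{-t}(a_i)-\omega(a_i)\bigr)d\tau(t).
\]
Then $b_j'\in\A'$ and $a_i'\in\B_R'$. Both have vacuum expectation zero and norm at most $2e^{-0.52\,mR}$. The numbers $\omega(ab_j')$ and $\omega(a_i'b)$ differ from the entries of $x(a)$ and $y(b)$ by at most $\eta$. So the form
\[
 v(a,b)=\sum_{i,j}\omega(ab_j')\,(Y^{-1})_{ji}\,\omega(a_i'b)
\]
has rank at most $n$ and satisfies $\norm{u-v}_b\leq2(n+1)^2\eta$.

\smallskip\noindent\textbf{Part 2:} Estimation of $u-v$.
By Auerbach's lemma, a form $w$ of rank $N$ satisfies $\norm w_\pi\leq N\norm w_b$. Put $N=\lceil\eta^{-1/k}\rceil$. Lemma \ref{lem:det} provides forms $u_l$, $l\geq0$, of rank at most $2^lN$ with $\norm{u-u_l}_b\leq C(2^lN)^{-k-1}$. Summing the differences $u_{l+1}-u_l$ gives $\norm{u-u_0}_\pi\leq CN^{-k}\leq C\eta$. Hence
\[
 \norm{u-v}_\pi\leq C\eta+(N+n)\norm{u_0-v}_b\leq C\eta^{1-3/k}\leq Ce^{-1.03\,mR}.
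\]
Both $u$ and $v$ define normal functionals on $\A\mathbin{\bar\otimes}\B_R$. By Kaplansky's density theorem the norm of their difference is at most $\norm{u-v}_\pi$. Let $v_h$ be the hermitian part of $v$ and put $\sigma_R=\omega\otimes\omega+v_h$. Since $u$ is hermitian, $\sigma_R$ satisfies the asserted estimate. Moreover $\sigma_R(1)=1$.

\smallskip\noindent\textbf{Part 3:} Separability.
The last step is analogous to the separability of states close to the maximally mixed one \cite{ZHSL}. If $\varphi$ and $\psi$ are normal functionals between $-\omega$ and $\omega$, then
\[
 \omega\otimes\omega+\varphi\otimes\psi=\tfrac12(\omega+\varphi)\otimes(\omega+\psi)+\tfrac12(\omega-\varphi)\otimes(\omega-\psi)
\]
is a sum of products of positive functionals. For a self-adjoint contraction $b'\in\A'$, the functional $\omega(\,\cdot\,b')$ on $\A$ lies between $-\omega$ and $\omega$. The same holds for $\B_R$. Splitting $(Y^{-1})_{ji}b_j'$ and $a_i'$ into real and imaginary parts, we can therefore write $v_h$ as a finite sum $\sum_l\lambda_l\varphi_l\otimes\psi_l$ of such products, with $\lambda_l\geq0$ and
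\[
 \sum_l\lambda_l\leq16n^2\eta^{-1}e^{-1.04\,mR}\leq C\eta^{-2/k}e^{-0.005\,mR}.
\]
The right-hand side tends to zero. For large $R$, then, $\sigma_R$ is a convex combination of $\omega\otimes\omega$ and the functionals $\omega\otimes\omega+\varphi_l\otimes\psi_l$. Hence it is a separable state.
\end{proof}

\end{document}
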